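\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{No new graphs next to the Moore bound for diameter two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
A mixed graph of diameter two is almost Moore if its order is one less than the Moore bound.
One example, on ten vertices, is known, and infinitely many pairs of degrees have remained open.
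We prove that there is no other example, and that the known $2$-geodetic mixed graph of excess one is also the only one.
The proofs apply Ishida's trace--rank identity, at the prime $2$, to an automorphism that every such graph must possess.
As a further application of the comparison between spectral traces and displacement counts,
we prove the conjecture of Miller, Nguyen and Pineda-Villavicencio that no undirected graph of diameter two and maximum degree $d\ge6$ has $d^2-1$ vertices.
\end{abstract}

\section{Introduction}

Very few graphs attain the Moore bound, and a central part of the degree--diameter problem is to classify those which miss it by one or two vertices;
see the survey of Miller--\v{S}ir\'a\v{n} \cite{MillerSiran}.
A mixed graph may have both edges and arcs.
If it has diameter two, undirected degrees at most $r$ and directed out-degrees at most $z$, then its order is at most
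\[
 M(r,z)=(r+z)^2+z+1.
\]
It is called \emph{almost Moore} if its order is $M(r,z)-1$.
In the other direction, a mixed graph is \emph{$2$-geodetic} if any ordered pair of vertices is joined by at most one non-backtracking walk of length at most two.
With undirected degrees at least $r$ and directed out-degrees at least $z$, such a graph has at least $M(r,z)$ vertices,
and it has \emph{excess one} if it has $M(r,z)+1$.

The almost Moore problem in diameter two was solved for undirected graphs by Erd\H{o}s--Fajtlowicz--Hoffman \cite{EFH} and for digraphs by Gimbert \cite{Gimbert}.
For larger diameters, Kaur--Kumar have recently excluded almost Moore digraphs \cite{KaurKumar},
and Shallcross has determined the almost Moore mixed graphs \cite{Shallcross}.
The study of mixed graphs of diameter two was begun by L\'opez--Miret \cite{LopezMiret}.
They found an example with $(r,z)=(2,1)$, later shown to be unique for these degrees \cite{BusetLopezMiret}, and derived divisibility conditions on $r$ and $z$.
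These conditions leave infinitely many pairs open, among them $(2,z)$ for every $z\ge2$.
Our first result settles all of them.

\begin{theorem}\label{thm:main}
Let $r,z\ge1$. An almost Moore mixed graph of diameter two exists only for $(r,z)=(2,1)$.
It is then the graph on the vertices $x_i,y_i$ $(i\in\Z/5\Z)$ with edges $x_ix_{i+1}$, $y_iy_{i+2}$ and arcs $x_i\to y_i$, $y_i\to x_{i+1}$.
\end{theorem}

For excess one, Tuite--Erskine showed that there is exactly one graph with $(r,z)=(2,1)$, and that the analogous $k$-geodetic graphs do not exist for $k\ge3$
\cite{TuiteErskine2019,TuiteErskine2022}.
The following theorem completes that classification.

\begin{theorem}\label{thm:excess}
Let $r,z\ge1$. A $2$-geodetic mixed graph of excess one exists only for $(r,z)=(2,1)$.
\end{theorem}

The main tool is the trace--rank identity with which Ishida excluded involutions from the missing Moore graph \cite{Ishida}.
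It evaluates the trace of a permutation of prime order $p$ on a $p$-integral spectral summand as a rank modulo $p$ on the fixed points.
In \cite{Ishida} this restricts the symmetries that a graph may have.
The graphs considered here come with an automorphism $\sigma$, which sends each vertex to the vertex that it reaches twice or fails to reach,
and so the identity restricts their existence.
The counts $|\{x:x\to\sigma^ix\}|$ turn out to depend on only two differences of eigenvalue multiplicities.
The ordinary trace gives one equation between these differences, and the trace--rank identity at $p=2$ gives a second (Section \ref{sec:spectral}).
This proves Theorem \ref{thm:excess} at once (Section \ref{sec:excess}).
For almost Moore graphs it shows that $x\to\sigma x$ for at least half of the vertices, which is enough to reconstruct the graph (Section \ref{sec:defect}).

For undirected graphs the first open case is that of order $d^2-1$, two below the Moore bound.
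Examples are known for $d=3,4,5$.
Miller--Nguyen--Pineda-Villavicencio excluded infinitely many degrees and conjectured that there is no example with $d\ge6$ \cite{MNP}.
Conde--Gimbert verified this by computer for small degrees, including all $d<50$,
and showed that it would follow from the irreducibility of a certain family of polynomials \cite{CondeGimbert}.
In Section \ref{sec:undirected} we prove the conjecture.

\begin{theorem}\label{thm:two}
For $d\ge6$ there is no graph of diameter two, maximum degree $d$ and order $d^2-1$.
\end{theorem}

Here we again compare spectral traces with displacement counts.
The relevant permutation need not be an automorphism, however, and the multiplicities are controlled by a discriminant estimate in place of the trace--rank identity.
We do not prove the irreducibility conjecture of \cite{CondeGimbert}, and we rely on that paper for $6\le d\le49$.

\section{Known facts on mixed graphs near the Moore bound}\label{sec:known}

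As usual, mixed graphs have no loops, and two vertices are joined by at most one edge or arc.
We write $x\to y$ if there is an edge $xy$ or an arc from $x$ to $y$, and $A$ for the $0/1$ matrix of this relation.
The all-one matrix and vector are $J$ and $\one$, and $d=r+z$.

\begin{theorem}[Tuite--Erskine \cite{TuiteErskine2019}]\label{thm:regular}
Almost Moore mixed graphs of diameter two and $2$-geodetic mixed graphs of excess one are totally regular:
each vertex lies on $r$ edges, $z$ outgoing arcs and $z$ incoming arcs.
\end{theorem}

Put $\eps=1$ in the almost Moore case and $\eps=-1$ in the case of excess one, so that the order is $n=d^2+z+1-\eps$.
The matrix $I+A+A^2-rI$ counts the non-backtracking walks of length at most two, and its row and column sums are $n+\eps$.
Hence, as in \cite{LopezMiret,TuiteErskine2022},
\begin{equation}\label{eq:basic}
 A^2+A=(r-1)I+J+\eps P
\end{equation}
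for a permutation matrix $P$. Define $\sigma$ by $P_{x,\sigma x}=1$.
Since $(A^2)_{xx}=r$, the permutation $\sigma$ has no fixed point.
Since $A$ commutes with $J$, it commutes with $P$, so $\sigma$ is an automorphism.
The edges form an $r$-regular graph on $n\equiv r\pmod2$ vertices, so $r$ is even.

Until the end of Section \ref{sec:defect} we consider a totally regular mixed graph satisfying \eqref{eq:basic} with $r\ge2$.
If $\eps=-1$ we also allow $z=0$.
A \emph{cycle} always means a cycle of $\sigma$.
For a cycle $C$ of length $L$ and $x\in C$, put
\[
 S_C=\{a\in\Z/L\Z:x\to\sigma^ax\},\qquad S_C(\zeta)=\sum_{a\in S_C}\zeta^a\quad(\zeta^L=1).
\]
This does not depend on $x$.
For an automorphism $g$, let $a_0(g)$ be the number of fixed vertices and $a_1(g)$ the number of vertices $x$ with $x\to gx$.

\section{The trace--rank identity}\label{sec:identity}

We use the identity in the following form. It is obtained from the Brauer quotient of a $p$-permutation lattice.

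\begin{theorem}[Ishida {\cite[Theorem 4.1]{Ishida}}]\label{thm:ishida}
Let $g$ be a permutation of prime order $p$ of a finite set $X$, with fixed set $\mathcal F$.
Let $E$ be an idempotent endomorphism of the lattice $\Z_p^X$ over the $p$-adic integers which commutes with $g$,
and let $E[\mathcal F]$ be its principal submatrix on $\mathcal F$. Then
\[
 \tr\bigl(g\mid E\,\Q_p^X\bigr)=\rank_{\mathbb F_p}\bigl(E[\mathcal F]\bmod p\bigr).
\]
\end{theorem}

The equality is also true for $g=1$, since reduction modulo $p$ preserves the rank of an idempotent.

\begin{remark}\label{rem:one}
If $E\one=0$ and $\mathcal F\ne\varnothing$, then the rank is at most $|\mathcal F|-1$.
Indeed, a row of $E$ indexed by a fixed point is constant on the orbits of $g$, so the row sums of $E[\mathcal F]$ vanish modulo $p$.
\end{remark}

\section{The spectral summands}\label{sec:spectral}

Let $U=2A+I$, and let $V_\zeta$ be the $\zeta$-eigenspace of $P$.
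The space $V_\zeta$ is $A$-invariant and has one basis vector for each cycle $C$ with $\zeta^{|C|}=1$. Therefore
\begin{equation}\label{eq:local-trace}
 \tr(U\mid V_\zeta)=\sum_{C:\ \zeta^{|C|}=1}\bigl(1+2S_C(\zeta)\bigr).
\end{equation}
By \eqref{eq:basic}, $U^2$ acts on $V_\zeta\cap\one^\perp$ as the scalar $4r-3+4\eps\zeta$.

\subsection{Displacement counts}

\begin{lemma}\label{lem:nonreal}
If $\zeta\ne\pm1$, then $\tr(U\mid V_\zeta)=0$.
\end{lemma}

\begin{proof}
Put $N=4r-3\ge5$, and let $w^2=N+4\eps\zeta$.
The trace is an integer multiple of $w$ and lies in $\Q(\zeta)$.
If it is non-zero, then $\theta=(w-1)/2$ is an algebraic integer of $\Q(\zeta)$.
Any conjugate $\alpha+i\beta$ of $w$ satisfies
\[
 16=\bigl|(\alpha+i\beta)^2-N\bigr|^2=(\alpha^2+\beta^2-N)^2+4N\beta^2,
\]
so $|\beta|<1$.
The numbers $i\beta$ are the conjugates of the algebraic integer $\theta-\bar\theta$, which is therefore zero.
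Then $w$ is real, and so is $\zeta$, a contradiction.
\end{proof}

Put $t_+=\tr(U\mid V_1\cap\one^\perp)$ and $t_-=\tr(U\mid V_{-1})$.
These are rational, and $t_\pm$ is an integer multiple of $\sqrt{4r-3\pm4\eps}$.
The numbers $4r+1$ and $4r-7$ are both squares only for $r=2$, so
\begin{equation}\label{eq:one-vanishes}
 t_+t_-=0\qquad\text{if }r>2.
\end{equation}
By Lemma \ref{lem:nonreal},
\[
 2a_1(\sigma^i)+a_0(\sigma^i)=\tr(UP^{-i})=2d+1+t_++(-1)^it_-.
\]
Taking $i=0$ and substituting back, we obtain
\begin{gather}
 n=2d+1+t_++t_-,\label{eq:trace}\\
 a_1(\sigma^i)=\frac{n-a_0(\sigma^i)}2-
 \begin{cases}0&\text{if $i$ is even},\\ t_-&\text{if $i$ is odd}.\end{cases}\label{eq:counts}
\end{gather}

\subsection{The rank equation}

The eigenvalues of $A$ on $V_1\oplus V_{-1}$ are $d$ and roots of the polynomials $X^2+X-(r-1\pm1)$.
As $r$ is even, Hensel's lemma shows that each of these polynomials has one even and one odd root in $\Z_2$.
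Let $\delta_\pm$ be the number of odd eigenvalues of $A$ on $V_{\pm1}$ minus the number of even ones.
The eigenvalue $d$ contributes $s=(-1)^{d+1}$ to $\delta_+$.

\begin{proposition}\label{prop:rank}
Let $c_0$ be the number of cycles of odd length. Then
\[
 \delta_+-\delta_-=2\kappa-c_0
\]
for an integer $\kappa$ with $0\le\kappa\le c_0$. If $d$ is even and $c_0>0$, then $\kappa\le c_0-1$.
\end{proposition}

\begin{proof}
Let $X$ be the set of $\langle\sigma^2\rangle$-orbits, and identify $\Z_2^X$ with the lattice of $\sigma^2$-invariant functions on the vertices.
This lattice is $A$-invariant and spans $V_1\oplus V_{-1}$.
The permutation $\sigma$ acts on $X$ with order at most two, and its fixed points are the $c_0$ odd cycles.

The characteristic polynomial of $A$ on $\Z_2^X$ is the product of a factor with odd roots and a factor with even roots, and these are coprime modulo $2$.
So the projection $E$ onto the generalized eigenspaces of the odd eigenvalues lies in $\Z_2[A]$.
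If $o_\pm$ is the number of odd eigenvalues on $V_{\pm1}$, then Theorem \ref{thm:ishida} gives
\[
 o_+-o_-=\tr\bigl(\sigma\mid E\,\Q_2^X\bigr)=\kappa,
\]
where $\kappa$ is the rank of a $c_0\times c_0$ matrix over $\mathbb F_2$.
The formula follows because $\dim V_1-\dim V_{-1}=c_0$.
If $d$ is even, then $E\one=0$ and Remark \ref{rem:one} applies.
\end{proof}

\section{No new mixed graphs of excess one}\label{sec:excess}

Theorem \ref{thm:excess} follows from the next statement. Its case $z=0$ is a theorem of Brown \cite{Brown}.

\begin{proposition}\label{prop:excess}
If $\eps=-1$, then $r=2$ and $z\le1$.
\end{proposition}

\begin{proof}
No vertex $x$ reaches $\sigma x$ in at most two steps, so $a_1(\sigma)=0$, and \eqref{eq:counts} gives $t_-=n/2$.
For odd $i$ it then gives $a_1(\sigma^i)=-a_0(\sigma^i)/2$, so both counts vanish.
Thus $c_0=0$, and $\delta_+=\delta_-$ by Proposition \ref{prop:rank}.

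Since $t_-\ne0$, the number $4r+1$ is a square.
If $r>2$, then $r\ge6$ and $t_+=0$, so \eqref{eq:trace} gives $n=4d+2<d^2$, which is false.
Hence $r=2$ and $n=d(d+1)$.
The eigenvalues of $A$ lie in $\{0,-1\}$ on $V_1\cap\one^\perp$ and in $\{1,-2\}$ on $V_{-1}$, so
\[
 t_+=s-\delta_+,\qquad t_-=3\delta_-.
\]
Therefore $\delta_+=\delta_-=n/6$, and \eqref{eq:trace} becomes $2d(d+1)=3(2d+1+s)$.
This gives $d=2$ if $d$ is even and $d=3$ if $d$ is odd.
\end{proof}

\section{No new almost Moore mixed graphs}\label{sec:defect}

We now prove Theorem \ref{thm:main}, so $\eps=1$, $z\ge1$ and $n=d^2+z$.
Call a walk \emph{short} if its length is at most two. By \eqref{eq:basic}:
\begin{equation}\label{eq:rule}
 \text{if two different short walks lead from $x$ to $y$, then $y\in\{x,\sigma x\}$.}
\end{equation}

\subsection{The first displacement count}

Put $\gamma=a_1(\sigma)-n/2$, so that $\gamma=-t_-$ by \eqref{eq:counts}.

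\begin{proposition}\label{prop:gamma}
We have $\gamma\ge0$. Moreover, $c_0>0$ or $\gamma\ge3$.
\end{proposition}

\begin{proof}
Suppose first that $r>2$, so that $d\ge5$.
If $t_+=0$, then \eqref{eq:trace} and \eqref{eq:counts} give $a_1(\sigma)=2d+1-n/2<0$.
So $t_-=0$ by \eqref{eq:one-vanishes}, and hence $\gamma=0$ and $\delta_-=0$.
If $c_0=0$, then $\delta_+=0$ by Proposition \ref{prop:rank}, so $|t_+|=\sqrt{4r+1}$.
This contradicts $t_+=n-2d-1\ge3d$.

Now let $r=2$. Then $t_+=3(\delta_+-s)$ and $t_-=-\delta_-$, so $\gamma=\delta_-$.
Equation \eqref{eq:trace} and Proposition \ref{prop:rank} give
\begin{equation}\label{eq:gamma}
 2\gamma=n-2d-1+3s-3(2\kappa-c_0).
\end{equation}
If $c_0=0$, then $2\gamma=d^2-d-3+3s\ge6$.
If all cycles are odd, then $V_{-1}=0$ and $\gamma=0$.

In the remaining case let $W$ be the union of the odd cycles.
For either parity of $d$, the bounds on $\kappa$ and \eqref{eq:gamma} yield
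\[
 2\gamma\ge n-3c_0-2d+2\ge(n-|W|)-(2d-2).
\]
Choose a power $\tau$ of $\sigma$ with fixed set $W$, and vertices $u\to x$ with $u\in W$ and $x\notin W$.
Then also $u\to\tau x$.
An out-neighbour of $x$ in $W$ is an out-neighbour of $\tau x$, so it is $u$ or $\sigma u$ by \eqref{eq:rule}.
Hence at least $2+2(d-2)$ short walks from $u$ end outside $W$.
Their end vertices are distinct by \eqref{eq:rule}, so $n-|W|\ge2d-2$ and $\gamma\ge0$.
\end{proof}

\subsection{The cycle structure}

Let $C$ be a cycle of length $L$, and let $a,b\in S_C$ with $a\ne b$.
Applied to walks inside $C$, rule \eqref{eq:rule} gives, modulo $L$,
\begin{equation}\label{eq:S-rules}
 a+b\in\{0,1\},\qquad 2a\in S_C\ \Rightarrow\ 2a=1,\qquad 2a=2b\ \Rightarrow\ 2a\in\{0,1\}.
\end{equation}
For $i=1,2$ let $I_i=\{x:x\to\sigma^ix\}$.
These sets are unions of cycles, and they are disjoint by \eqref{eq:S-rules}.
No edge or arc joins two different cycles of the same $I_i$,
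since $x\to y$ would give the two walks $x\to y\to\sigma^iy$ and $x\to\sigma^ix\to\sigma^iy$.

\begin{lemma}\label{lem:cover}
Every cycle of length at least three lies in $I_1\cup I_2$, and there is a cycle of odd length.
\end{lemma}

\begin{proof}
Let $T$ be the union of the cycles of length two, put $T_1=T\cap I_1$ and $T_0=T\setminus I_1$,
and let $R$ be the set of vertices outside $T\cup I_1\cup I_2$.
We have $|I_1|=n/2+\gamma$, and $|I_2|=(n-|T|)/2$ by \eqref{eq:counts}. Hence
\begin{equation}\label{eq:R}
 2\gamma+2|R|=|T_1|-|T_0|.
\end{equation}
We claim that $|T_1|-|T_0|\le2+|R|/2$. We may assume that $T_1\neq\varnothing$.

Suppose that $x\in T_1$ is joined by an edge to a vertex $y$ of a cycle $C$ outside $T$.
Since $\sigma^2$ fixes $x$, each $y'\in C$ is reached by one of the walks $x\to y'$ and $x\to\sigma x\to y'$.
By \eqref{eq:rule} there is then no walk $x\to y\to y'$, so $S_C=\varnothing$ and $y\in R$.
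Also $x$ and $\sigma x$ have no common out-neighbour in $R$.
Hence at most $|R|/2$ edges at $x$ leave $T$.

Let $X$ and $Y$ be the submatrices of $A$ on $T_1\times T_0$ and $T_0\times T_1$.
For distinct $x,x'\in T_1$ there is exactly one walk of length two from $x$ to $x'$.
Its middle vertex is fixed by $\sigma^2$ and is not in $T_1$, so it lies in $T_0$.
Thus the off-diagonal entries of $XY$ are $1$, and its diagonal entries are at least $r-1-|R|/2$.
So the row sums of $XY$ are at least $|T_1|+r-2-|R|/2$, while those of $YX$ are at most $|T_0|+r$ by \eqref{eq:basic}.
These two non-negative matrices have the same spectral radius, and the claim follows.

With \eqref{eq:R} we obtain $\gamma+\frac34|R|\le1$.
Since $\gamma\ge0$ and $R$ is a union of cycles, $R$ is empty.
Since $\gamma\le1$, Proposition \ref{prop:gamma} gives $c_0>0$.
\end{proof}

\begin{lemma}\label{lem:length}
All cycles have the same length $L$, and $L\in\{3,5\}$.
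\end{lemma}

\begin{proof}
Let $L\ge3$ be a cycle length which divides no other cycle length, and let $\zeta=e^{2\pi i/L}$.
By Lemma \ref{lem:nonreal} and \eqref{eq:local-trace}, the numbers $1+2S_C(\zeta)$, for the cycles $C$ of length $L$, have sum zero.
Each $S_C$ contains $1$ or $2$, so $S_C\subseteq\{\pm1,\pm2\}$ by \eqref{eq:S-rules}.
\begin{itemize}
\item If $L\ge8$, all terms have positive real part.
\item If $L=7$, then $\zeta$ is a root of a non-zero rational polynomial of degree at most $4$, which is impossible.
\item If $L=6$, then \eqref{eq:S-rules} leaves the sets $\{1\}$, $\{\pm1\}$, $\{2\}$. The terms are $2+\sqrt{-3}$, $3$, $\sqrt{-3}$ and cannot cancel.
\item If $L=4$, then \eqref{eq:S-rules} leaves $\{1\}$ and $\{2\}$. The terms are $1+2i$ and $-1$ and cannot cancel.
\end{itemize}
So all cycle lengths lie in $\{2,3,5\}$, and some $L\in\{3,5\}$ occurs.
Suppose that $x\to y$, where $y$ lies on a cycle $C$ of length $L$ and $x$ on a cycle of another length.
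The two lengths are coprime, so $x\to y'$ for all $y'\in C$.
As $S_C\ne\varnothing$, this contradicts \eqref{eq:rule}.
The graph is strongly connected, so no other length occurs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:counts} we now have $a_1(\sigma^i)=n/2$ for $0<i<L$.
So $I_1$ and $I_2$ each consist of $c=n/(2L)$ cycles.
Together with \eqref{eq:S-rules}, these counts show that $S_C$ equals a fixed set $S_i$ for all cycles $C$ in $I_i$, namely
\[
 S_1=\{1\},\ S_2=\{2\}\quad(L=3),\qquad S_1=\{\pm1\},\ S_2=\{\pm2\}\quad(L=5).
\]
If a vertex of one part has $k$ out-neighbours on a cycle of the other part, then it has $k(1+|S_1|+|S_2|)=kL$ short walks to that cycle.
Hence $k=1$ and $d=c+(L-1)/2$.

Let $\zeta$ be a primitive $L$-th root of unity. On $V_\zeta$, the matrix of $A$ has the form
\[
 \begin{pmatrix}S_1(\zeta)I&X\\ Y&S_2(\zeta)I\end{pmatrix},
\]
where all entries of the $c\times c$ matrices $X$ and $Y$ are powers of $\zeta$.
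By \eqref{eq:basic}, $XY=\mu I$, with $\mu=(r-2)+(1-\zeta^2)$ if $L=3$ and $\mu=(r-1)-(1-\zeta)$ if $L=5$.
The element $1-\zeta$ is prime in $\Z[\zeta]$ and its square divides $L$, so in both cases its square does not divide $\mu$.
Subtracting the first row from the others shows that $(1-\zeta)^{c-1}$ divides both $\det X$ and $\det Y$.
Therefore $2(c-1)\le c$, that is, $c\le2$.

As $d\ge3$, the pair $(L,c)$ is $(3,2)$, $(5,2)$ or $(5,1)$.
The equation $2Lc=d^2+z$ gives $z=d$ in the first two cases, contrary to $r\ge2$.
In the last case $(r,z)=(2,1)$ and $XY=\zeta$.
Labelling the two cycles so that $x_i\to y_i$, we get $y_i\to x_{i+1}$, as claimed.\qed

\section{A further application: undirected graphs of defect two}\label{sec:undirected}

Suppose that Theorem \ref{thm:two} is false, and take a counterexample with $d\ge6$ minimal.
There is none with $6\le d\le49$ \cite{CondeGimbert}, so $d\ge50$ and $n=d^2-1\ge2499$.
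The graph is regular, since a vertex of smaller degree has at most $d^2-d+1$ vertices within distance two.
As in \cite{MNP,CondeGimbert}, its adjacency matrix satisfies
\begin{equation}\label{eq:undirected}
 A^2+A=(d-1)I+J+B,
\end{equation}
where $B$ is the adjacency matrix of a loopless $2$-regular multigraph and $AB=BA$.
Call $x$ and $y$ \emph{linked} if $B_{xy}>0$.
Two distinct vertices with two common neighbours are linked.

Orient the components of $B$, and let $\rho$ be the permutation which rotates each of them by one step.
Let $\Lambda$ be the order of $\rho$. From now on a \emph{cycle} is a cycle of $\rho$.

\begin{lemma}\label{lem:transport}
If $x\sim y$, then either $\rho^ix\sim\rho^iy$ for all $i$, or $\rho^ix\sim\rho^{-i}y$ for all $i$.
\end{lemma}

\begin{proof}
Let $G(i,j)$ be the entry of $A$ at $(\rho^{i+j}x,\rho^{i-j}y)$.
The relation $AB=BA$ gives $G(i,j)+G(i+1,j+1)=G(i+1,j)+G(i,j+1)$.
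Hence $G(i,0)+G(0,j)=G(0,0)+G(i,j)\ge1$ for all $i$ and $j$.
\end{proof}

By \eqref{eq:undirected}, all eigenvalues of $A$ are at least $-\lambda$, where $\lambda=(1+\sqrt{4d+5})/2$.
By the ratio bound of Hoffman and Haemers \cite{BrouwerHaemers}, a set $Z$ inducing a subgraph of average degree at most $\beta$ has at most $n(\beta+\lambda)/(d+\lambda)$ elements.
Since $d\ge50$,
\begin{equation}\label{eq:ratio}
 |Z|<0.1676\,n\ \text{ if }\beta=2,\qquad |Z|<0.185\,n\ \text{ if }\beta=3.
\end{equation}

\subsection{Fixed-point structure}

\begin{lemma}\label{lem:fixed}
Let $a$ be a proper divisor of $\Lambda$, and suppose that $\Lambda$ is odd or $a=\Lambda/2$.
Then $|\Fix(\rho^a)|\le24$.
\end{lemma}

\begin{proof}
We begin with two observations.

(i) Let $k$ be any integer, and let $x\notin\Fix(\rho^k)$ have two neighbours $y,y'\in\Fix(\rho^k)$.
By Lemma \ref{lem:transport}, all the vertices $\rho^{jk}x$ are adjacent to $y$ and $y'$.
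So $y$ and $y'$ are linked, and the distinct vertices $\rho^{jk}x$ are pairwise linked and hence fill the cycle of $x$.
By Lemma \ref{lem:transport} again, the cycles of $x$ and $y$ are completely joined.
Each therefore consists of pairwise linked vertices, and their lengths, being different, are $2$ and $3$ in some order.

(ii) Consider the subgraph induced on a union of cycles.
Let $A'$ and $B'$ be the corresponding submatrices, and let $D$ be the diagonal matrix of its degrees $D_x$.
Then $A'B'=B'A'$, and applying this to $\one$ shows that $D_x$ is constant on each cycle.
For non-adjacent $x$ and $y$, the $(x,y)$-entry of the commutator $[A',D+J]$ is $D_x-D_y$.

Put $W=\Fix(\rho^a)$, and assume that $W\ne\varnothing$.
Suppose first that no vertex outside $W$ has two neighbours in $W$.
Then $A'^2+A'=D-I+J+B'$ on $W$, so non-adjacent vertices have equal degrees by (ii).
If the degrees are not all equal, then $W$ splits into two completely joined unions of cycles.
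Each consists of pairwise linked vertices, so $|W|\le6$.
Otherwise $W$ induces a regular graph of some degree $d'<d$, of diameter at most two and of order $d'^2-1$.
By minimality $d'\le5$, so $|W|\le24$.

In the other case, (i) shows that cycles of lengths $2$ and $3$ occur and that $a=\Lambda/2$ is odd.
So $W$ is the union of the odd cycles. Let $T=\Fix(\rho^2)$ and $x\in T$.
If $x\sim\rho x$, a common neighbour of these two vertices would be linked to $x$, which is impossible.
So they have three common neighbours. These are pairwise linked and form a cycle, which we call \emph{special}.
By (i), the subgraph on $T$ satisfies $A'^2+A'=D-I+J-\frac12B'$.
Its non-adjacent vertices have equal degrees by (ii), and $x$ and $\rho x$ have no common neighbour in it, so it is regular.
By Proposition \ref{prop:excess} with $z=0$, its degree is $0$ or $2$.
Hence $|T|\le6$, and there are at most three special cycles.

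On $W$ we have $A'^2+A'=D-I+J+B'-2B_0$, where $B_0$ is the part of $B'$ on the special cycles.
Thus $[A',D+J]=2[A',B_0]$.
If all vertices of $W$ are special, then $|W|\le9$.
Otherwise, since the subgraph on $W$ is connected, some special cycle $K$ has a non-special neighbour in $W$.
Let $k$ be the degree in $W$ of the vertices of $K$.
A non-special vertex has at most one neighbour in $K$.
By the commutator identity, its degree is $k+2$ if it has one and $k$ if it has none.
If both kinds occurred, they would form completely joined unions of odd cycles,
and two vertices of an odd cycle would have three common neighbours, contrary to \eqref{eq:undirected}.
So every non-special vertex has a neighbour in $K$, and $|W|\le3k+9$.
A non-special vertex has at most three special neighbours, and by the matrix equation the degrees of all its neighbours add up to $|W|+1$.
Hence $(k-1)(k+2)\le3k+10$, so $k\le4$ and $|W|\le21$.
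\end{proof}

\begin{proposition}\label{prop:odd}
The order $\Lambda$ is odd, and all but at most $72$ vertices lie on cycles of length $\Lambda$.
\end{proposition}

\begin{proof}
If $\Lambda$ is even, then $\tau=\rho^{\Lambda/2}$ is an involutory automorphism by Lemma \ref{lem:transport}.
Let $Z=\{x:x\sim\tau x\}$.
If $x,y\in Z$ are adjacent and $y\ne\tau x$, then $x$ and $\tau y$ have the common neighbours $y$ and $\tau x$, so they are linked.
Hence $Z$ induces a subgraph of maximum degree at most $3$.
If $x\notin Z\cup\Fix(\tau)$, then $x$ and $\tau x$ have one or three common neighbours, and $\tau$ fixes one of them.
So Lemma \ref{lem:fixed} and \eqref{eq:ratio} give $n\le0.185\,n+24(d+1)$, which is false for $d\ge50$.

A cycle of length less than $\Lambda$ lies in $\Fix(\rho^{\Lambda/p})$ for some prime $p\mid\Lambda$.
Its length is therefore at most $23$ and has at most two prime factors.
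So all such cycles are covered by at most three of the sets $\Fix(\rho^{\Lambda/p})$:
if $\Lambda$ has more than three prime factors, any three of them will do.
\end{proof}

Let $C$ be a cycle.
For an edge inside $C$, the second alternative of Lemma \ref{lem:transport} would produce a loop, because $|C|$ is odd.
So $S_C=\{a:x\sim\rho^ax\}$ is again independent of $x\in C$.
If $a,b\in S_C$ and $b\ne\pm a$, then the diagonals of the quadrangle $x,\rho^ax,\rho^{a+b}x,\rho^bx$ are linked.
This gives $a\pm b\in\{\pm1\}$, so $2a=0$ or $2b=0$, which is impossible.
Thus $S_C$ is empty or of the form $\{\pm a\}$.

Let $\varphi(a)$ be the proportion of the cycles of length $\Lambda$ with $a\in S_C$.
An edge $xy$ between two different such cycles would give a quadrangle $x,\rho^ax,\rho^{\pm a}y,y$ with unlinked diagonals.
So their union induces a $2$-regular subgraph, and \eqref{eq:ratio} gives
\begin{equation}\label{eq:phi}
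 0\le\varphi(a)\le\frac{0.1676\,n}{n-72}<0.173,\qquad\varphi(0)=0,\qquad\sum_a\varphi(a)\le2.
\end{equation}

\subsection{Traces on the irrational summands}

The next lemma takes the place of Lemma \ref{lem:nonreal}.
It uses the classical discriminant method of Schur \cite{Schur}.

\begin{lemma}\label{lem:signs}
Let $\zeta$ be a root of unity such that $y=\zeta+\zeta^{-1}$ has degree $h\ge2$.
Suppose that $w\in\Q(y)$ satisfies $w^2=4d-3+4y$, and let $w_1,\dots,w_h$ be its conjugates. Then
\[
 \Bigl|\sum_iw_i\Bigr|\le0.52\sum_i|w_i|.
\]
\end{lemma}

\begin{proof}
Each $|w_i|$ lies between $W_1=\sqrt{4d-11}$ and $W_2=\sqrt{4d+5}$, and $W_2/W_1<1.042$.
Let $a$ conjugates be positive and $b$ negative, where we may assume that $a\ge b$.
It suffices to prove that $a\le3b$, because $(3\cdot1.042-1)/(3\cdot1.042+1)<0.52$.

The algebraic integer $\theta=(w-1)/2$ generates $\Q(y)$, so $\prod_{i<j}(\theta_i-\theta_j)^2\ge1$.
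If $w_i$ and $w_j$ have the same sign, then $|\theta_i-\theta_j|\le|y_i-y_j|/W_1$. Otherwise $|\theta_i-\theta_j|\le W_2$.
The Vandermonde determinant of $m\ge1$ numbers $2\cos\alpha_j$ is $\frac12\det(2\cos k\alpha_j)_{0\le k<m}$.
By Hadamard's inequality its square is at most $H(m)=(4m)^m/4$. With $H(0)=1$ we obtain
\[
 1\le H(a)H(b)\,W_2^{2ab}\,W_1^{-a(a-1)-b(b-1)}.
\]
Suppose that $a>3b$. Then $(a-b)^2\ge h$.
Since $\ln W_1>2.62$ and $2\ln(W_2/W_1)<0.082$, it follows that
\begin{equation}\label{eq:disc}
 2.62\bigl((a-b)^2-h\bigr)\le0.082\,ab+\ln H(a)+\ln H(b).
\end{equation}
As $a-b>h/2$ and $ab<3h^2/16$, this implies $0.639\,h-2.62\le\ln(4h)$, so $h\le9$.
Three cases remain.
\begin{itemize}
\item If $b=0$, then \eqref{eq:disc} gives $2.62(a-1)\le\ln(4a)$, which fails for $a\ge2$.
\item If $b=1$, it gives $2.62(a-3)\le0.082+\ln(4a)-(\ln4)/a$, which fails for $a\ge4$.
\item If $(a,b)=(7,2)$, its left side exceeds $41$ and its right side is less than $26$.\qedhere
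\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

Let $U=2A+I$. For $\zeta^\Lambda=1$, let $c_\zeta$ be the number of cycles $C$ with $\zeta^{|C|}=1$, and let $u_\zeta$ be the mean of $1+2S_C(\zeta)$ over these cycles.
As in \eqref{eq:local-trace}, $u_\zeta$ is the trace of $U$ on the eigenspace of $B$ for $y=\zeta+\zeta^{-1}$, divided by the dimension of that eigenspace.
On the part of the eigenspace orthogonal to $\one$, the matrix $U^2$ acts as $4d-3+4y$.

Suppose first that $\Lambda=3$.
The odd numbers $4d-7$ and $4d+5$ are incongruent modulo $8$, so they are not both squares.
If $4d-7$ is not a square, then $u_\zeta=1-2\varphi(1)$ vanishes for $\zeta\ne1$, contrary to \eqref{eq:phi}.
If $4d+5$ is not a square, then $c_1u_1=2d+1$, although $c_1=n/3$ and $u_1\ge1$.
So $\Lambda\ge5$.

Let $\zeta^3\ne1$, so that $y$ is irrational.
Then $u_\zeta\in\Q(y)$ is a rational multiple of $\sqrt{4d-3+4y}$, and it depends Galois-equivariantly on $\zeta$.
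Whether or not $u_\zeta$ is zero, Lemma \ref{lem:signs} gives $5\sum u_\zeta\le2.6\sum|u_\zeta|$ over each Galois orbit.
Put $g(u)=u^2-5u+1.69$. Since $2.6|u|\le u^2+1.69$, we conclude that
\begin{equation}\label{eq:positive}
 \sum_{\zeta^3\ne1}c_\zeta\,g(u_\zeta)\ge0.
\end{equation}

We show that the same sum is negative.
Let $L$ be odd, and let $\psi$ be a non-negative even function on $\Z/L\Z$ with $\psi(0)=0$.
Write $\hat\psi(\zeta)=\sum_a\psi(a)\zeta^a$ and
\[
 F(\psi)=\frac1L\sum_{\zeta^L=1,\ \zeta^3\ne1}g\bigl(1+2\hat\psi(\zeta)\bigr).
\]
Put $e=\gcd(3,L)$ and $q=L/e$, and let $m$ be the sum of $\psi$ over the subgroup $e\Z/L\Z$.
Let $v$ be the squared Euclidean distance from $\psi$ to the space of functions constant on the cosets of this subgroup.
Then $v\le\sum_a\psi(a)^2-m^2/q$.
Since $g(1+2t)=4t^2-6t-2.31$, Fourier inversion and Parseval's identity give
\begin{equation}\label{eq:F}
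 F(\psi)=4v+\frac{6m}q-2.31\Bigl(1-\frac1q\Bigr)
 \le4\sum_a\psi(a)^2-2.31+\frac{4.56}q,
\end{equation}
where we used $6m-4m^2\le2.25$.

If $\psi$ is the indicator function of some $S_C$, then $F(\psi)=0$ for $q=1$, and $F(\psi)\le7.21$ for $q\ge3$.
Now take $\psi=\varphi$ and $L=\Lambda$, so that $q\ge3$. If $q\ge7$, then \eqref{eq:phi} and \eqref{eq:F} give
\[
 F(\varphi)\le8\cdot0.173-2.31+\frac{4.56}7<-0.27.
\]
If $q\in\{3,5\}$, then $\Lambda\le15$ and $m\le0.173(q-1)$.
Comparing $\varphi$ with the constant function $0.173/2$ gives $4v\le15\cdot0.173^2$, so
\[
 F(\varphi)\le15\cdot0.173^2-\tfrac23\,(2.31-6\cdot0.173)<-0.27.
\]

Finally we apply the convexity of $g$ to each mean $u_\zeta$, treating the cycles of length $\Lambda$ as one group and every shorter cycle separately.
By Proposition \ref{prop:odd},
\[
 \sum_{\zeta^3\ne1}c_\zeta\,g(u_\zeta)\le-0.27\,(n-72)+7.21\cdot72<0,
\]
because $n\ge2499$. This contradicts \eqref{eq:positive} and proves Theorem \ref{thm:two}.\qed

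\end{document}
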